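\documentclass{amsproc}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Classical versions of $q$-Gaussian processes]{On classical versions of $q$-Gaussian processes and the rigidity of Askey--Wilson conditional densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which $q$-Gaussian processes in continuous time have classical versions. For $0<|q|<1$ and a H\"older continuous correlation function (a logarithmic modulus is enough), a classical version exists if and only if the process is a Markov field on a real tree, read along the contour of the tree. When no two times are perfectly correlated this means that the process is Markov, so its two-sided conditional densities are Askey--Wilson densities. In particular the $q$-fractional Brownian motion with $H\neq 1/2$ has no classical version. For every $|q|<1$, including the free case $q=0$, the same structure is forced on every classical version with c\`adl\`ag paths and continuous correlation.
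\end{abstract}

\maketitle

\section{Introduction}

This paper decides when the time-ordered moments of a $q$-Gaussian process are the moments of an ordinary stochastic process. Fix $-1<q<1$ and a correlation function $r$ on an interval. The $q$-Gaussian process with correlation $r$ is a family of non-commuting operators. A \emph{classical version} of it is a real process $(X_t)$ such that
\begin{equation}\label{cv}
\E X_{t_1}\cdots X_{t_n}=\sum_{\pi}q^{\operatorname{cr}(\pi)}\prod_{\{i,j\}\in\pi}r(t_i,t_j)\qquad\text{whenever }t_1\le\dots\le t_n .
\end{equation}
The sum runs over the pairings of $\{1,\dots,n\}$, and $\operatorname{cr}(\pi)$ is the number of crossings. For $q=1$ every $r$ is allowed and $X$ is Gaussian. The question of which $r$ are allowed for other $q$ goes back to Frisch and Bourret \cite{FB} in 1970. It can also be read as asking how far the $q$-Normal distribution extends to several dimensions.

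Bo\.zejko, K\"ummerer and Speicher \cite{BKS}, following Biane's work \cite{Bi} on the free case, constructed classical versions in the Markov case
\begin{equation}\label{markov}
r(s,u)=r(s,t)\,r(t,u),\qquad s\le t\le u .
\end{equation}
The transition densities are then Poisson--Mehler kernels. The conditional densities given the past and the future are the Askey--Wilson (AW) densities with two conjugate pairs of parameters, studied by Szab\l owski \cite{Sz1}. In the opposite direction, Bryc \cite{Br} proved that a classical version forces Bell's inequality on the correlations, and Szab\l owski \cite{Sz2} showed that the three-dimensional $q$-Kibble--Slepian series can be negative. Both obstructions involve three times. To our knowledge no characterization was known.

For a fixed number of times there is no rigidity, since all correlation matrices near the identity are allowed (Remark \ref{near}). We show that continuous time is different. Suppose that $r$ is continuous and $r(s,t)<1$ for $s\ne t$. Then a classical version with c\`adl\`ag paths exists only in the Markov case. If $q\neq0$ and $r$ is H\"older continuous, the same is true with no assumption on the paths. This is the converse of the theorem of \cite{BKS}. Allowing $r(s,t)=1$ adds exactly one further family, the Markov fields on real trees. The only cases left open concern versions that are not c\`adl\`ag, when $q=0$ or when $r$ is extremely rough; see Section \ref{open}.

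The proof uses many times at once. We weight the law of $X$ by the squares of $k$ very short increments. Under this weight the second moment of a distant value $X_u$ grows linearly in $k$, unless $\partial_t\log r(t,u)=\pm1$ in the natural time scale. Since $X_u$ is bounded, the growth is impossible. For $q\ne0$ the natural time scale is produced by a four-point inequality, which says that the process is nearly a tree at small scales. The picture of short increments as rare large jumps comes from Bryc and Wang \cite{BW}. The chain argument in Lemma \ref{length} is the standard one for Gromov hyperbolic spaces \cite{Gr}.

Section \ref{aux} contains notation, known facts, and the inequalities for three and four times. The main results are in Section \ref{main}, and open problems in Section \ref{open}. The longer proofs are given in Section \ref{proofs}.

\section{Auxiliary results}\label{aux}

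Throughout, $|q|<1$. We put $[n]_q=1+q+\dots+q^{n-1}$, $[n]_q!=[1]_q\cdots[n]_q$, $L=2/\sqrt{1-q}$ and $S(q)=[-L,L]$. The $q$-Hermite polynomials are defined by $H_{-1}=0$, $H_0=1$ and
\[
H_{n+1}(x)=xH_n(x)-[n]_qH_{n-1}(x).
\]
They are orthogonal, with $\int H_n^2\,d\mu=[n]_q!$, for the $q$-Normal law $\mu(dx)=f_N(x|q)\,dx$, whose support is $S(q)$. For a polynomial $f$ we write $\|f\|=\sup_{S(q)}|f|$. Further let
\[
w_k(x,y|\gamma)=(1-\gamma^2q^{2k})^2-(1-q)\gamma q^k(1+\gamma^2q^{2k})xy+(1-q)\gamma^2q^{2k}(x^2+y^2).
\]

\begin{proposition}\label{known}
i) For $0<t<1$ we have $\sum_n t^n\|H_n\|^2/[n]_q!<\infty$.

ii) (Poisson--Mehler formula) For $|\gamma|<1$ and $x,y\in S(q)$,
\[
p_\gamma(x,y):=\sum_{n\ge0}\frac{\gamma^n}{[n]_q!}H_n(x)H_n(y)=\prod_{k\ge0}\frac{1-\gamma^2q^k}{w_k(x,y|\gamma)}>0 .
\]

iii) For $1/2\le\gamma<1$ and $x,y\in S(q)$ we have $(x-y)^2p_\gamma(x,y)\le C(1-\gamma)$, where $C$ depends only on $q$.
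\end{proposition}

\begin{proof}
For i) and ii) see \cite[Section 2]{Sz1} or \cite[Chapter 13]{IA}. For iii) note that
\[
w_0=(1-q)\gamma^2(x-y)^2+(1-\gamma)^2\big((1+\gamma)^2-(1-q)\gamma xy\big)\ge(1-q)\gamma^2(x-y)^2 .
\]
For $k\ge 1$, $x=L\cos\theta$ and $y=L\cos\varphi$ we have $w_k=\prod_\pm|1-\gamma q^ke^{i(\theta\pm\varphi)}|^2\ge(1-|q|^k)^4$.
\end{proof}

Let $\la\cdot,\cdot\ra$ be a bilinear form on a real vector space, not necessarily symmetric. On words in the vectors of this space define
\[
\W(e_1\cdots e_n)=\sum_\pi q^{\operatorname{cr}(\pi)}\prod_{\{i<j\}\in\pi}\la e_i,e_j\ra ,
\]
and extend $\W$ linearly to non-commutative polynomials.

\begin{proposition}\label{wick}
i) Let a vector $e$ act on the tensor algebra, with empty tensor $\Omega$, by
\[
\omega(e)(e_1\otimes\dots\otimes e_n)=e\otimes e_1\otimes\dots\otimes e_n+\sum_{j=1}^nq^{j-1}\la e,e_j\ra\,e_1\otimes\dots\widehat{e_j}\dots\otimes e_n .
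\]
Then $\W(e_1\cdots e_n)$ is the coefficient of $\Omega$ in $\omega(e_1)\cdots\omega(e_n)\Omega$.

ii) Let the form be symmetric. Then $\W$ is invariant under cyclic rotation and reversal of words. If $\la v,v\ra=1$, replacing a block $v^k$ by $H_k(v)$ removes exactly the pairings that have a pair inside this block.

iii) For a real Hilbert space the $\omega(v)$ are bounded self-adjoint operators on the $q$-Fock space, and $\W$ is given by a faithful trace $\tau$. If $|v|=1$ then $\omega(v)$ has law $\mu$, so $f(\omega(v))$ has norm $\|f\|$.
\end{proposition}

\begin{proof}
See \cite{BS}, \cite[Sections 1 and 2]{BKS} and \cite{EP}. The proof of i) is a count of crossings that does not use symmetry or positivity.
\end{proof}

For a symmetric matrix $\rho=(\rho_{ij})$ with unit diagonal, take vectors $v_i$ with $\la v_i,v_j\ra=\rho_{ij}$. Define a linear functional on polynomials in commuting variables by
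\[
E_\rho(x_1^{k_1}\cdots x_n^{k_n})=\W(v_1^{k_1}\cdots v_n^{k_n}).
\]
Each $E_\rho(P)$ is a polynomial in the $\rho_{ij}$. Put $x_{n+1}=x_1$, $v_{n+1}=v_1$ and $\delta_i=v_{i+1}-v_i$. By linearity and rotation, for $\varepsilon_i\in\{0,1\}$,
\begin{equation}\label{insert}
E_\rho\Big(\prod_ix_i^{k_i}(x_{i+1}-x_i)^{\varepsilon_i}\Big)=\W(v_1^{k_1}\delta_1^{\varepsilon_1}\cdots v_n^{k_n}\delta_n^{\varepsilon_n}).
\end{equation}

By Kolmogorov's theorem, a classical version exists if and only if, for all $t_1\le\dots\le t_n$ and $\rho=(r(t_i,t_j))$, the functional $E_\rho$ is given by a probability measure on $S(q)^n$. In that case $|X_t|\le L$ a.s., and $E_\rho(P)\ge0$ whenever $P\ge0$ on $S(q)^n$. Inequalities between functions always refer to this cube. We use freely that a continuous $F$ is nonnegative if $\int FR\,d\mu^n\ge0$ for all polynomials $R\ge0$.

\begin{lemma}\label{kernel}
i) If $\rho$ is positive definite, then $E_\rho(P)=\int P\kappa_\rho\,d\mu^n$, where the $q$-Kibble--Slepian series
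\[
\kappa_\rho(x)=\sum_{k_1,\dots,k_n}E_\rho\Big(\prod_iH_{k_i}(x_i)\Big)\prod_i\frac{H_{k_i}(x_i)}{[k_i]_q!}
\]
converges absolutely and uniformly on $S(q)^n$.

ii) For $|\alpha|,|\beta|<1$ let $\kappa_{\alpha,\beta}$ be this kernel for $n=4$ and
\[
\rho_{12}=\rho_{34}=\alpha,\qquad\rho_{23}=\rho_{14}=\beta,\qquad\rho_{13}=\rho_{24}=\alpha\beta .
\]
Then $\kappa_{\alpha,\beta}$ is positive at some interior point at which $x_1=x_2$ and no other two coordinates agree. The same holds with $x_1=x_4$ in place of $x_1=x_2$.
\end{lemma}

\begin{proof}
i) Write $\rho=(1-t)I+t\rho'$ with $0<t<1$ and $\rho'$ a correlation matrix. By Proposition \ref{wick} ii) and iii),
\[
\Big|E_\rho\Big(\prod H_{k_i}\Big)\Big|=t^{\sum k_i/2}\Big|E_{\rho'}\Big(\prod H_{k_i}\Big)\Big|\le\prod t^{k_i/2}\|H_{k_i}\| .
\]
Now apply Proposition \ref{known} i) and orthogonality.

ii) The matrix has eigenvalues $(1\pm\alpha)(1\pm\beta)>0$. Termwise integration gives $\iint\kappa_{\alpha,\beta}(x,x,y,z)\,\mu(dy)\mu(dz)=p_\alpha(x,x)>0$. So the integrand is positive on a nonempty open set of triples $(x,y,z)$. The second case is the same.
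\end{proof}

\begin{remark}\label{near}
If $\rho$ is close to the identity then $t$ can be taken small, and so $\kappa_\rho>0$. For $n=3$ the series $\kappa_\rho$ is the one studied in \cite{Sz2}.
\end{remark}

From now on $r(s,t)=\la v_s,v_t\ra$, where $t\mapsto v_t$ is a continuous path of unit vectors in a real Hilbert space, and
\[
d(s,t)=1-r(s,t)=\tfrac12|v_s-v_t|^2 .
\]
In the remaining lemmas of this section we assume that a classical version exists. The first two assertions below are weak forms of Bryc's inequality \cite{Br}.

\begin{lemma}\label{three}
i) $|r(s,u)-r(t,u)|\le Cd(s,t)$ for all $s,t,u$, where $C$ depends only on $q$.

ii) Let $c_0=3(1+q)/(1-q)$. Then $D=c_0^{-1}\log(1+c_0d)$ satisfies the triangle inequality.

iii) If $s\le t\le s'$, $v_s=v_{s'}$ and $u\notin(s,s')$, then $r(t,u)=r(t,s)r(s,u)$.
\end{lemma}

\begin{proof}
By rotation and reversal, $\E X_s^2X_tX_u=r(t,u)+(1+q)r(s,t)r(s,u)$ for times in any order.

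i) This formula gives
\[
\E X_s(X_t-X_s)^2X_u=(1-q)\big(r(s,u)-r(t,u)\big)+(1+q)d(s,t)\big(2r(s,u)-r(t,u)\big).
\]
The left side has modulus at most $2L^2d(s,t)$.

ii) Put $e=d(s,t)+d(t,u)-d(s,u)=-\la v_t-v_s,v_u-v_t\ra$. The same formula gives
\[
0\le\E(X_t-X_s)^2(X_u-X_t)^2=2(1-q)e+(1+q)\big(e^2+2d(s,t)d(t,u)\big).
\]
Since $e^2\le4d(s,t)d(t,u)$, we get $e\ge-c_0d(s,t)d(t,u)$, which is the assertion.

iii) We have $X_s=X_{s'}$ a.s. Hence $\E X_sX_tX_{s'}X_u=2r(s,t)r(s,u)+q\,r(t,u)$ equals $\E X_s^2X_tX_u$. Compare the two expressions and divide by $1-q$.
\end{proof}

\begin{lemma}\label{two}
Let $s_0<t_0$ and $|r(s_0,t_0)|<1$. There is a constant $C$ such that
\[
|\la v_{s'}-v_s,v_{t'}-v_t\ra|\le C\,d(s,s')\,d(t,t')
\]
for all $s,s'$ near $s_0$ and all $t,t'$ near $t_0$.
\end{lemma}

\begin{lemma}\label{four}
Let $q\ne0$ and $t_1\le t_2\le t_3\le t_4$. Put $d_{ij}=d(t_i,t_j)$ and $\delta_i=v_{t_{i+1}}-v_{t_i}$, with $t_5=t_1$.

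i) $|\la\delta_1,\delta_3\ra\la\delta_2,\delta_4\ra|\le C\max d_{ij}^3$, where $C$ depends only on $q$.

ii) Suppose that the times depend on $h\downarrow0$, and that $d_{ij}=|m_i-m_j|h+o(h)$ for fixed integers $m_1<m_2<m_3<m_4$. Then
\[
\la\delta_1,\delta_3\ra=-(m_2-m_1)(m_4-m_3)h^2+o(h^2).
\]
\end{lemma}

Both lemmas are proved in Section \ref{proofs}.

\section{Main results}\label{main}

Let $r$ be a continuous correlation function on $[a,b]$. Nothing is lost by taking a compact interval and unit variance. Existence of a classical version is decided on finite sets of times, and it is not affected by rescaling each $X_t$. We consider two alternative conditions:
\begin{itemize}
\item[(A)] $q\ne0$, and $d(s,t)\le C\big|\log|s-t|\big|^{-p}$ for some $p>2$ and all $0<|s-t|\le1/2$;
\item[(B)] the sums $\sum_id(t_{i-1},t_i)$ over all partitions of $[a,b]$ are bounded.
\end{itemize}
For $q\neq0$, condition (A) holds for every H\"older continuous $r$. Condition (B) says that the quadratic variation is finite in the mean.

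\begin{theorem}\label{thm1}
Let $|q|<1$ and assume (A) or (B). The $q$-Gaussian process with correlation $r$ has a classical version if and only if there is a continuous function $g$ on $[a,b]$ such that
\begin{equation}\label{tree}
r(s,t)=\exp\Big(2\min_{[s,t]}g-g(s)-g(t)\Big),\qquad s\le t .
\end{equation}
Sufficiency requires neither (A) nor (B).
\end{theorem}

In \eqref{tree}, $-\log r$ is the distance in the real tree coded by $g$; see \cite{LG}. The proof shows that the classical version is the Markov field on this tree with marginal law $\mu$ and transition kernels $p_\gamma$.

For processes with regular paths no hypothesis beyond continuity of $r$ is needed.

\begin{theorem}\label{thm2}
Let $|q|<1$ and let $r$ be continuous. If there is a classical version with c\`adl\`ag paths, then (B) holds, and hence so does \eqref{tree}.
\end{theorem}

Theorem \ref{thm1} is deduced from its special case in which the path $v$ is injective. There we use a consequence of (A) that does not depend on the parametrization:
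\begin{itemize}
\item[(A$'$)] $q\ne0$, and for some $p>2$ and every $0<\epsilon\le1$ the interval $[a,b]$ can be cut into at most $\exp(C\epsilon^{-1/p})$ intervals, on each of which $d\le\epsilon$.
\end{itemize}

\begin{proposition}\label{arc}
Suppose that $v$ is injective, that (A$'$) or (B) holds, and that a classical version exists. Then $r>0$ and \eqref{markov} holds.
\end{proposition}

The proposition rests on two lemmas. The first provides a natural time scale, and the second is the source of the rigidity.

\begin{lemma}\label{length}
Under the assumptions of Proposition \ref{arc}, the interval $[a,b]$ has finite length in the metric $D$.
\end{lemma}

\begin{lemma}\label{slope}
Suppose that a classical version exists. Let $t_0$ be an interior time such that, as $h\downarrow0$,
\begin{equation}\label{unit}
d(t_0+ih,t_0+jh)=(j-i)h+o(h)\qquad\text{for all integers }0\le i<j .
\end{equation}
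If $u\ne t_0$ and $\psi=r(\cdot,u)$ is differentiable at $t_0$, then $\psi'(t_0)=\pm\psi(t_0)$.
\end{lemma}

All these statements are proved in Section \ref{proofs}. Here are their consequences.

\begin{corollary}\label{cor1}
Let $r$ be continuous, with $r(s,t)<1$ for $s\ne t$.

i) A classical version with c\`adl\`ag paths exists if and only if \eqref{markov} holds.

ii) Under (A) or (B), a classical version exists if and only if \eqref{markov} holds.

iii) In either case, for $s<t<u$ the conditional law of $X_t$ given all values outside $(s,u)$ has the AW density
\[
f_N(x|q)\,\frac{p_{r(s,t)}(X_s,x)\,p_{r(t,u)}(x,X_u)}{p_{r(s,u)}(X_s,X_u)} .
\]
\end{corollary}

\begin{proof}
Necessity follows from Proposition \ref{arc} and Theorem \ref{thm2}. Conversely, \eqref{markov} and continuity give $r>0$, and \eqref{tree} holds with the increasing function $g=-\log r(a,\cdot)$. The classical version is then the Markov process with kernels $p_{r(s,t)}$. This gives iii), the density being the one identified in \cite{Sz1}. Finally, $X_t/r(a,t)$ is a bounded martingale that is continuous in $L^2$, so it has a c\`adl\`ag modification.
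\end{proof}

\begin{corollary}\label{cor2}
Let $0<|q|<1$.

i) A stationary $q$-Gaussian process on $\mathbb R$ with H\"older continuous correlation has a classical version if and only if $r(s,t)=e^{-\lambda|s-t|}$ for some $\lambda\ge0$.

ii) The $q$-fractional Brownian motion, with covariance $\frac12(s^{2H}+t^{2H}-|s-t|^{2H})$ and $0<H<1$, has a classical version on some nondegenerate interval if and only if $H=1/2$.

For $q=0$ both statements hold for classical versions with c\`adl\`ag paths.
\end{corollary}

\begin{proof}
i) Suppose that $r(0,T)=1$ for some $T>0$. Then $v$ has period $T$. Lemma \ref{three} iii) with $u=t+T$ gives $r(0,t)^2=1$ on $[0,T]$, so $r\equiv1$. Otherwise Corollary \ref{cor1} applies.

ii) On a compact subinterval of $(0,\infty)$, $d(s,t)$ is comparable to $|s-t|^{2H}$. By \eqref{markov}, the sums $\sum d(t_{i-1},t_i)$ over uniform partitions must tend to $-\log r(a,b)\in(0,\infty)$. This forces $H=1/2$.
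\end{proof}

\begin{remark}
For example, $r(s,t)=\frac12\big(e^{-|s-t|}+e^{-2|s-t|}\big)$ satisfies Bell's inequality, being an average of two Markov correlations. It also satisfies (B). So it has no classical version for any $|q|<1$, on any interval, however short. By Lemma \ref{kernel}, some of its $q$-Kibble--Slepian series take negative values.
\end{remark}

\section{Open problems}\label{open}

\begin{enumerate}
\item For $q=0$ we do not know whether (B) can be dropped from Theorem \ref{thm1}. The first case to decide is the free fractional Brownian motion with $H<1/2$. By Theorem \ref{thm2}, a classical version of it could not be c\`adl\`ag.
\item For $q\ne0$, can the modulus in (A) be replaced by mere continuity? It is used only in Lemma \ref{length}.
\item The obstruction \eqref{growth} below carries the factor $1-q^2$, so it says nothing for $q=-1$. Which continuous correlations have two-valued classical versions?
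\end{enumerate}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Lemma \ref{two}]
We may assume $s\le s'$ and $t\le t'$. Let $\rho$ be the correlation matrix at the times $s,s',t,t'$, and let $Q=(x_2-x_1)(x_4-x_3)R$ with $R\ge0$ a polynomial. Apply \eqref{insert} to the nonnegative polynomial $(x_2-x_1)(x_4-x_3)Q$. Every resulting word contains one letter $\delta_1=v_{s'}-v_s$ and one letter $\delta_3=v_{t'}-v_t$.

By Lemma \ref{three} i), the pairings that do not join these two letters contribute $O(d(s,s')d(t,t'))$. If they are joined, every pair connecting block $2$ or $3$ with block $1$ or $4$ gains a factor $q$. With $\beta=r(s_0,t_0)$ we therefore have, as $s,s'\to s_0$ and $t,t'\to t_0$,
\[
0\le\la\delta_1,\delta_3\ra\Big(\int Q\,\kappa_{q,\beta}\,d\mu^4+o(1)\Big)+O\big(d(s,s')d(t,t')\big).
\]
By Lemma \ref{kernel} ii), $(x_2-x_1)(x_4-x_3)\kappa_{q,\beta}$ takes both signs. So one choice of $R$ makes the integral positive and another makes it negative. These two choices give the two bounds.
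\end{proof}

\begin{proof}[Proof of Lemma \ref{four}]
Let $\rho=(r(t_i,t_j))$ and $\kappa=\kappa_{q,q}$. For a polynomial $R\ge0$ put
\[
\Pi=\prod_{i=1}^4(x_{i+1}-x_i),\qquad U=(x_1-x_3)^2(x_2-x_4)^2,\qquad Q=\Pi UR .
\]
Then $\Pi Q\ge0$. By \eqref{insert}, $E_\rho(\Pi Q)$ is obtained from $Q$ by replacing each monomial $x_1^{k_1}\cdots x_4^{k_4}$ by $\W(v_1^{k_1}\delta_1\cdots v_4^{k_4}\delta_4)$, where $v_i=v_{t_i}$.

All the products $\la\delta_i,v_j\ra$ and $\la\delta_i,\delta_j\ra$ are linear forms in the $d_{ij}$. Hence, modulo terms of degree at least $3$ in the $d_{ij}$, only the pairings that join the four $\delta$'s among themselves remain, and in them we may put $\la v_i,v_j\ra=1$. There are three cases.

Suppose that $\delta_1$ is joined to $\delta_2$, and $\delta_3$ to $\delta_4$. The coefficient of $\la\delta_1,\delta_2\ra\la\delta_3,\delta_4\ra$ is then $\W(v^{k_1}zv^{k_2}zv^{k_3}z'v^{k_4}z')$, with $v,z,z'$ orthonormal. By Proposition \ref{wick} ii), $zH_k(v)z$ may be replaced here by $q^kH_k(v)$. So the coefficient depends on $k_1,k_3$ only through $k_1+k_3$, and it vanishes on $Q$ because $x_1-x_3$ divides $Q$. The other non-crossing case vanishes because $x_2-x_4$ divides $Q$.

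In the crossing case the two chords give one factor $q$. A pair joining neighbouring blocks crosses one of them, and a pair joining opposite blocks crosses both. Thus, with $B=\la\delta_1,\delta_3\ra\la\delta_2,\delta_4\ra$,
\begin{equation}\label{exp4}
E_\rho(\Pi Q)=qB\int\Pi\kappa\,UR\,d\mu^4+\mathcal R(d),
\end{equation}
where $\mathcal R$ is a polynomial in the $d_{ij}$, depending on $R$, with no terms of degree below $3$. This identity holds for every $\rho$.

i) By Lemma \ref{kernel} ii), $\Pi\kappa U$ takes both signs. Use \eqref{exp4} with one $R$ for each sign of the integral.

ii) Compare $\rho$ with $\rho^0_{ij}=e^{-|m_i-m_j|h}$, and mark the quantities for $\rho^0$ by the superscript $0$. By \cite{BKS}, or by the first part of the proof of Theorem \ref{thm1}, $E_{\rho^0}$ is the law of a Markov chain with kernels $p_\gamma$. So Proposition \ref{known} iii) gives
\[
E_{\rho^0}(\Pi Q)\le Ch^3\int(x_1-x_4)^2UR\,d\mu^4,
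\]
with $C$ independent of $R$. Also $\mathcal R(d)-\mathcal R(d^0)=o(h^3)$. Therefore
\[
0\le C\int(x_1-x_4)^2UR\,d\mu^4+\frac{q(B-B^0)}{h^3}\int\Pi\kappa\,UR\,d\mu^4+o(1).
\]

Suppose that $q(B-B^0)/h^3\ge\eta>0$ along a sequence of $h$. Then
\[
\int\big(C(x_1-x_4)^2+\eta\Pi\kappa\big)UR\,d\mu^4\ge0
\]
for every $R\ge0$; this is trivial when $\int\Pi\kappa UR\,d\mu^4\ge0$, and follows from the last inequality otherwise. So $C(x_1-x_4)^2+\eta\Pi\kappa\ge0$ wherever $U\ne0$. This fails near the point with $x_1=x_4$ given by Lemma \ref{kernel} ii), since $\Pi\kappa/(x_1-x_4)$ has a nonzero limit there. The case $q(B-B^0)/h^3\le-\eta$ is excluded in the same way.

Hence $B=B^0+o(h^3)$. For both $\rho$ and $\rho^0$ we have $\la\delta_2,\delta_4\ra=-2(m_3-m_2)h+o(h)$. Moreover $\la\delta_1,\delta_3\ra^0=-\rho^0_{23}(1-\rho^0_{12})(1-\rho^0_{34})$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{length}]
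Under (B) this is clear, since $D\le d$. Assume (A$'$). Choose $\theta>0$ with $(1+2\theta)(1+1/p)\le3/2$. Let $y_0>0$ be small, depending only on $q$, $\theta$ and the constants in (A$'$). It suffices to treat an interval $[a',b']$ on which $d\le y_0$. Put
\[
G(t)=d(a',t),\qquad(s|t)=\la v_s-v_{a'},v_t-v_{a'}\ra=G(s)+G(t)-d(s,t).
\]

Let $a'\le s\le t\le u\le b'$, with $G\le2y$ at $s,t,u$. The mutual values of $d$ at $a',s,t,u$ are then at most $8y$. For these four times, Lemma \ref{four} i) reads
\[
|(s|u)-(s|t)|\cdot|(s|u)-(t|u)|\le Cy^3 .
\]
So $(s|u)\ge\min\{(s|t),(t|u)\}-Cy^{3/2}$. By repeated bisection, any chain $s=t_0\le\dots\le t_n=u$ with all $G(t_i)\le2y$ satisfies
\begin{equation}\label{chain}
(s|u)\ge\min_i\,(t_{i-1}|t_i)-Cy^{3/2}\lceil\log_2n\rceil .
\end{equation}

We claim that for every $y>0$ and $a'\le s\le u\le b'$,
\begin{equation}\label{claim}
\text{if }G\ge y\text{ on }[s,u]\text{ and }G(s),G(u)\le2y,\text{ then }(s|u)\ge2y-y^{1+\theta}.
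\end{equation}
This is vacuous for $y>y_0$. So it suffices to deduce it for $y\le y_0$ from its validity for $2y$.

Cut $[s,u]$ into at most $\exp(Cy^{-(1+2\theta)/p})$ closed intervals on which $d\le y^{1+2\theta}$. From each interval that meets $\{G\le2y\}$, take the first and the last point of this set. We obtain a chain from $s$ to $u$. If two consecutive points $t,t'$ lie in a common interval, then $(t|t')\ge2y-y^{1+2\theta}$. Otherwise they are the ends of a component of $\{G>2y\}$, and the claim for $2y$ gives $(t|t')\ge4y-(2y)^{1+\theta}\ge2y$. By \eqref{chain} and the choice of $\theta$,
\[
(s|u)\ge2y-Cy^{1+2\theta}\ge2y-y^{1+\theta}
\]
if $y_0$ is small enough. This proves \eqref{claim}.

Now let $\epsilon=d(a',b')$, and let $m$ be the last time in $[a',b']$ with $G(m)=\epsilon/2$. Applying \eqref{claim} to $[m,b']$ with $y=\epsilon/2$ gives
\[
d(a',m),\ d(m,b')\le\tfrac12\epsilon(1+\epsilon^\theta).
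\]
Apply the same construction to $[a',m]$ and $[m,b']$, and so on. For small $y_0$, the recursion $\epsilon_{n+1}=\frac12\epsilon_n(1+\epsilon_n^\theta)$ gives $\epsilon_n\le C2^{-n}$. We obtain partitions of $[a',b']$ into $2^n$ intervals whose ends satisfy $D\le d\le C2^{-n}$. Their mesh tends to zero, because $v$ is injective and continuous. The length is the limit of the corresponding sums, so it is finite.
\end{proof}

\begin{proof}[Proof of Lemma \ref{slope}]
Write $\psi,\psi'$ for the values at $t_0$. Put $t_j=t_0+jh$, and in this proof $v_j=v_{t_j}$. By rotation we may always place the letters $v_u$ at the right end of a word.

Introduce letters $\mathsf x,\mathsf y,\mathsf u$ and the non-symmetric form
\begin{gather*}
\la\mathsf x,\mathsf x\ra=\la\mathsf y,\mathsf x\ra=1,\qquad\la\mathsf x,\mathsf y\ra=\la\mathsf y,\mathsf y\ra=-1,\\
\la\mathsf x,\mathsf u\ra=\psi,\qquad\la\mathsf y,\mathsf u\ra=\psi',\qquad\la\mathsf u,\mathsf u\ra=1 .
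\end{gather*}
The remaining values will not occur. Let $A=\frac12(\mathsf y\mathsf x-\mathsf x\mathsf y)$. We show that, for all $k\ge1$,
\begin{equation}\label{growth}
\W(A^k)=1,\qquad\W\big(A^kH_2(\mathsf u)\big)=\tfrac14(1-q^2)(\psi^2-\psi'^2)\big(k-[k]_q\big),
\end{equation}
and that
\begin{equation}\label{pos}
\W\big(A^kf(\mathsf u)\big)\ge0\quad\text{for every polynomial }f\ge0\text{ of degree at most }2 .
\end{equation}
Taking $f=\|H_2\|\pm H_2$ and letting $k\to\infty$ then gives $\psi^2=\psi'^2$.

\emph{Step 1: proof of \eqref{growth}.} Put $\mathsf a=(\mathsf x+\mathsf y)/2$, $\mathsf b=(\mathsf x-\mathsf y)/2$ and $\psi_\pm=(\psi\pm\psi')/2$. Then $A=\mathsf{ab}-\mathsf{ba}$. We have $\la\mathsf a,\mathsf b\ra=1$, and the other three products of $\mathsf a$ and $\mathsf b$ vanish. Also $\la\mathsf a,\mathsf u\ra=\psi_+$ and $\la\mathsf b,\mathsf u\ra=\psi_-$.

In Proposition \ref{wick} i) a created letter $\mathsf a$ can never be annihilated, so its creation may be omitted. Thus $\mathsf a$ acts as $\partial$ and $\mathsf b$ as $c+\partial'$. Here $c$ creates $\mathsf b$, and $\partial,\partial'$ are the annihilation parts of $\mathsf a,\mathsf b$. Since $\partial c=1+qc\partial$,
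\[
A=1-(1-q)c\partial+\partial\partial'-\partial'\partial .
\]
We have $A\Omega=\Omega$ and $H_2(\mathsf u)\Omega=\mathsf u\otimes\mathsf u$. Further,
\begin{align*}
A(\mathsf u\otimes\mathsf u)&=\mathsf u\otimes\mathsf u-(1-q^2)\psi_+\,\mathsf b\otimes\mathsf u,\\
A(\mathsf b\otimes\mathsf u)&=q\,\mathsf b\otimes\mathsf u-q(1-q)\psi_+\,\mathsf b\otimes\mathsf b-(1-q)\psi_-\,\Omega,\\
A(\mathsf b\otimes\mathsf b)&=q^2\,\mathsf b\otimes\mathsf b .
\end{align*}
So the coefficient of $\mathsf b\otimes\mathsf u$ in $A^j(\mathsf u\otimes\mathsf u)$ is $-(1-q^2)\psi_+[j]_q$. The coefficient of $\Omega$ in $A^k(\mathsf u\otimes\mathsf u)$ is therefore
\[
(1-q)(1-q^2)\psi_+\psi_-\sum_{j<k}[j]_q=(1-q^2)\psi_+\psi_-\big(k-[k]_q\big).
\]

\emph{Step 2: proof of \eqref{pos} for $q\ne0$.} Let $\Delta_j=v_{2j-1}-v_{2j-2}$ for $1\le j\le k$. Then
\[
0\le\E\Big[f(X_u)\prod_{j=1}^k(X_{t_{2j-1}}-X_{t_{2j-2}})^2\Big]=\W\Big(\prod_{j=1}^k(\Delta_jv_{2j-1}-v_{2j-2}\Delta_j)\cdot f(v_u)\Big),
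\]
with the factors on the right in increasing order of $j$. By \eqref{unit}, $\la\Delta_j/h,v_i\ra$ tends to $1$ if $v_i$ stands to the right of $\Delta_j$, and to $-1$ if it stands to the left. By Lemma \ref{four} ii), $\la\Delta_i/h,\Delta_j/h\ra\to-1$ for $i\ne j$. Finally $\la v_i,v_j\ra\to1$, $\la v_i,v_u\ra\to\psi$ and $\la\Delta_j/h,v_u\ra\to\psi'$. After division by $(2h)^k$ the right side therefore tends to $\W(A^kf(\mathsf u))$.

\emph{Step 3: proof of \eqref{pos} for $q=0$.} Lemma \ref{four} is not available here, and we use the absence of crossings instead. Let $\rho$ be the correlation matrix at the times $t_0,\dots,t_k,u$. Put
\[
V=\prod_{0\le i<j\le k}(x_i-x_j),\qquad P=V^{4k}R\,\prod_{j=1}^k(x_j-x_{j-1})^2,
\]
where $R\ge0$ is a polynomial in $x_0,\dots,x_k$. Call the quantities $1-\rho_{ij}$ and $\rho_{j,k+1}-\psi$, for $0\le i,j\le k$, \emph{small}. We claim that $E_\rho(Pf(x_{k+1}))$, as a polynomial in the small quantities, has no terms of degree below $k$.

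To see this, write $v_j=c_jv_0+z_j$ and $v_u=\psi v_0+z$, with $z_j$ and $z$ orthogonal to $v_0$, and expand all letters. Each of $1-c_j$, $\la z_i,z_j\ra$ and $\la z_j,z\ra$ is a polynomial in the small quantities without constant term. A pair $zz$ joins two adjacent letters and only contributes a constant factor. Fix the pattern formed by the pairs that contain some $z_j$, and let $m$ be their number. It suffices to consider $m<k$.

These $m$ chords cut the disc into $m+1$ regions, and no other pair crosses them. So the letters $v_0$ in each region contribute a moment of $\mu$, that is, an integral over a variable $y_l$ with $0\le l\le m$. Summing over the positions of the letters $z_j$ in a block $x_j^n$ gives the divided difference of $x_j^n$ at the nodes $c_jy_l$, where $l$ runs through the regions that the block meets. Hence the contribution of the pattern is an integral, against a polynomial in the $y_l$, of a divided difference of $P$ of total order at most $2m$.

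Evaluate this divided difference, or any of its derivatives of order below $k$ in the $c_j$, at $c_0=\dots=c_k=1$. For distinct $y_l$ the result is a linear combination of derivatives of $P$ of order below $3k$, taken at points of $\{y_0,\dots,y_m\}^{k+1}$. Such a point has two equal coordinates, so all these derivatives vanish. The claim follows.

By the claim and \eqref{unit}, the value of $E_\rho(Pf)$ changes by $o(h^k)$ if we replace $\rho$ by the matrix with entries $\rho^0_{ij}=e^{-|i-j|h}$ and $\rho^0_{j,k+1}=\psi+jh\psi'$. For $\rho^0$ all the limits used in Step 2 hold, also for adjacent increments. Dividing by $(2h)^k$ we obtain $\Lambda(V^{4k}R)\ge0$, where
\[
\Lambda(x_0^{n_0}\cdots x_k^{n_k})=\W\big(\mathsf x^{n_0}A\,\mathsf x^{n_1}A\cdots A\,\mathsf x^{n_k}f(\mathsf u)\big).
\]

It remains to remove the factor $V^{4k}$. For $q=0$ the operators of Step 1 act on the span of the tensors $\mathsf b^{\otimes j}\otimes\mathsf u^{\otimes l}$ with $l\le2$. The operator $A$ kills those with $j\ge2$ and does not increase length, so its image consists of tensors of length at most $3$. Moreover $H_n(\mathsf x)$ acts as $\sum_{i=0}^nc^i(\partial+\partial')^{n-i}$. For $n\ge5$ it therefore maps tensors of length at most $3$ to combinations of tensors with $j\ge2$. Consequently $\Lambda(\prod_jH_{n_j}(x_j))=0$ as soon as some $n_j\ge5$.

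So $\Lambda$ has a polynomial density with respect to $\mu^{k+1}$. This density is nonnegative wherever $V\ne0$, hence everywhere. In particular $\Lambda(1)\ge0$, which is \eqref{pos}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{arc}]
By Lemma \ref{three} ii) and injectivity, $D$ is a metric. By Lemma \ref{length} we may parametrize by $D$-length. Then $D(s,t)\le|s-t|$, and $D(t_0,t_0+h)/h\to1$ for almost every $t_0$; see \cite[Section 2.7]{BBI}. At such a point, for $0\le i<j$,
\[
(j-i)h\ge D(t_0+ih,t_0+jh)\ge D(t_0,t_0+jh)-ih=(j-i)h+o(h).
\]
Since $d=D+O(D^2)$, this gives \eqref{unit}.

We also have $d(s,t)\le C|s-t|$, so $r(\cdot,u)$ is Lipschitz by Lemma \ref{three} i). Lemma \ref{slope} now shows that, for every $u$,
\begin{equation}\label{pm}
\partial_sr(s,u)=\pm r(s,u)\qquad\text{for almost every }s .
\end{equation}
As $r(u,u)=1$, Gronwall's inequality shows that $r$ never vanishes. So $0<r(s,t)<1$ for $s\ne t$.

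Fix $s_0<t_0$. By Lemma \ref{two}, for $t,t'$ near $t_0$ and almost every $s$ near $s_0$,
\[
|\partial_sr(s,t')-\partial_sr(s,t)|\le C|t'-t| .
\]
Near $(s_0,t_0)$ the function $r$ is bounded away from zero. Hence, in a smaller neighbourhood, the signs in \eqref{pm} for $u=t$ and $u=t'$ agree for almost every $s$. This means that
\begin{equation}\label{rect}
\log r(s',t')-\log r(s',t)-\log r(s,t')+\log r(s,t)=0
\end{equation}
for all rectangles $[s,s']\times[t,t']$ in that neighbourhood. By subdivision, \eqref{rect} holds whenever $s\le s'<t\le t'$. By continuity it also holds for $s'=t$, and this is \eqref{markov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Sufficiency.} Assume \eqref{tree}. Take $t_1\le\dots\le t_n$ and put $g_i=g(t_i)$. After inserting a minimum point of $g$ between consecutive times, we may assume that
\[
\min_{[t_i,t_{i+1}]}g=\min(g_i,g_{i+1})\qquad\text{for all }i .
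\]
For such families we show by induction on $n$ that $E_\rho$ is given by a probability measure on $S(q)^n$. For $n=1$ it is $\mu$.

Choose $j$ with $g_j$ maximal. Let $l=j\pm1$ be the neighbour of $j$ with the larger value of $g$, or its only neighbour. By \eqref{tree}, $\rho_{ij}=\gamma\rho_{il}$ for all $i\ne j$, where $\gamma=e^{g_l-g_j}\le1$. By Proposition \ref{wick} ii), a block $H_k(v_j)$ may therefore be replaced inside $\W$ by $\gamma^kH_k(v_l)$, and this merges with the adjacent block of letters $v_l$.

The other $n-1$ times satisfy the same assumption, so they have a joint law. Given these coordinates, draw $x_j$ from $p_\gamma(x_l,x)\mu(dx)$, or put $x_j=x_l$ if $\gamma=1$. The conditional mean of $H_k(x_j)$ is then $\gamma^kH_k(x_l)$. So the resulting measure represents $E_\rho$.

\emph{Necessity.} We erase loops. Fix $t\in(a,b]$. Consider the closed sets $F\subset[a,t]$ that contain $a$ and $t$ and are such that $v$ takes equal values at the two ends of every gap of $F$. By compactness and continuity, the intersection of a decreasing chain of such sets is again such a set. So there is a minimal one, $F$. By minimality, two points of $F$ with the same value of $v$ are the ends of a gap.

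For $s\in[a,t]$ let $s^-\le s\le s^+$ be the nearest points of $F$ on the two sides. The path $s\mapsto v_{s^-}=v_{s^+}$ is continuous, and its level sets are intervals. It has the classical version $(X_{s^-})$, and it inherits (A$'$) or (B). After collapsing its level sets it becomes an injective path or a single point. So Proposition \ref{arc} shows that $r$ is positive on $F\times F$ and satisfies \eqref{markov} on $F$.

In particular $r(a,t)>0$. Since $t$ was arbitrary, $g=-\log r(a,\cdot)$ is well defined and continuous. Now let $a\le s\le t$ and $m=s^-$. Lemma \ref{three} iii) and the Markov property on $F$ give
\[
r(a,s)=r(a,m)r(m,s),\qquad r(s,t)=r(s,m)r(m,t),\qquad r(a,t)=r(a,m)r(m,t).
\]
Hence $r(s,t)=\exp\big(2g(m)-g(s)-g(t)\big)$. For $u\in[s,t]$ we have $u^-\ge m$, so
\[
r(a,u)=r(a,u^-)r(u^-,u)\le r(a,u^-)\le r(a,m),
\]
with equality at $u=s^+\in[s,t]$. Thus $g(m)=\min_{[s,t]}g$, and \eqref{tree} follows.
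\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take a partition and put $d_i=d(t_{i-1},t_i)$ and $\ell=\sum d_i$. Assume that $\ell\ge1$. Let $J_i=(X_{t_i}-X_{t_{i-1}})^2$ and $\Sigma=\sum J_i$, so that $\E\Sigma=2\ell$. All constants below depend only on $q$.

We first show that $\E\Sigma^2\le C\ell^2$. Put $Y_i=\omega(v_{t_i}-v_{t_{i-1}})$ and $K_i=[\omega(v_{t_i}),\omega(v_{t_{i-1}})]$. The $K_i$ are skew-adjoint, and $\|Y_i\|^2+\|K_i\|^2\le Cd_i$. For $i<j$, \eqref{cv} gives
\[
\E J_iJ_j=\tau\big((Y_i^2+K_i)(Y_j^2+K_j)\big).
\]
The mixed terms are real by Wick's formula and purely imaginary because $\tau$ is a trace, so they vanish. Next, $\tau(Y_i^2Y_j^2)\le Cd_id_j$. Since $(\sum K_i)^2\le0$,
\[
2\sum_{i<j}\tau(K_iK_j)=\tau\Big(\big(\textstyle\sum_iK_i\big)^2\Big)-\sum_i\tau(K_i^2)\le C\ell .
\]
Together with $\E J_i^2\le4L^2\,\E J_i$, this proves the bound.

On the other hand, \eqref{cv} gives
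\[
\E J_i^2=4(1-q)d_i+6(1+q)d_i^2\ge4(1-q)d_i .
\]
Let $N$ be the number of indices $i$ with $J_i>1-q$. From $\sum J_i^2\le(1-q)\Sigma+16L^4N$ we get $\E N\ge c\ell$ for some $c>0$. From $N\le\Sigma/(1-q)$ we get $\E N^2\le C\ell^2$. By the Paley--Zygmund inequality,
\[
\mathbb P(N\ge c\ell/2)\ge c'>0 .
\]

If (B) fails, apply this to a sequence of partitions with $\ell\to\infty$. With probability at least $c'$, the path then has arbitrarily many non-overlapping increments of modulus greater than $\sqrt{1-q}$. This is impossible for a c\`adl\`ag function on $[a,b]$. So (B) holds, and Theorem \ref{thm1} gives \eqref{tree}.
\end{proof}

\end{document}
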